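# A sharp dynamical de Sitter bound for ten-dimensional supergravity and quintessence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much the motion of scalar fields can weaken the de Sitter bound. We consider smooth compactifications of ten-dimensional supergravity to a flat four-dimensional universe. The warp factor, internal metric, dilaton and fluxes depend arbitrarily on time and on the internal coordinates. For heterotic and type I supergravity, and for the NS–NS sector, we prove that conformal time grows at least as $t^{2/11}$. The scale factor therefore cannot permanently outgrow $t^{9/11}$, and exponential quintessence requires a slope $\lambda\ge\sqrt{22}/3\simeq1.563$. A known scaling solution shows that the exponent is optimal. For unrestricted type IIB, massive IIA and massless IIA we obtain the exponents $13/15$, $19/21$ and $25/27$. All the resulting slopes lie strictly above the value $\sqrt2$ of the strong de Sitter conjecture.

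## I. Introduction

The swampland program asks which effective theories can descend from quantum gravity. The de Sitter conjecture [1] proposes that positive scalar potentials in such theories are steep. Part of its support comes from the strong energy condition (SEC), which also underlies the no-go theorem of Gibbons and of Maldacena and Nuñez [2]. With the moduli at rest, the SEC in ten dimensions gives
$$-\partial_\tau V/V\ge\lambda_{\rm SEC}=\sqrt{8/3},$$
where $\tau$ is the volume modulus and we use Planck units. The strong de Sitter and trans-Planckian censorship conjectures [3] propose the asymptotic bound $\sqrt2$.

In a quintessence model, such as $V=V_0e^{-\lambda\tau}$, the scalar is not at rest. Nitta and Uzawa [4] therefore kept the velocity of $\tau$, with all other moduli fixed, and obtained
$$-\partial_\tau V/V\ge\lambda_{\rm SEC}-\alpha\,\dot\tau^2/V,\qquad\alpha>0. \tag{1}$$
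In ten dimensions this leaves slopes down to $\lambda\simeq0.587$ unexcluded. It raises the question of the best bound when every field is allowed to move.

Time-dependent compactifications can accelerate for a while [5]. Townsend conjectured that they never have an event horizon [6], and Teo proved this for a class of vacuum solutions [7]. Russo and Townsend showed that the SEC alone does not imply it [8]. Quantitative late-time bounds are known within four-dimensional models with exponential potentials and axions [9].

The strongest untruncated result that we know is due to Tonioni [10]. He proved that $\int^\infty dt/a$ diverges under a strengthened SEC. That condition holds for the supergravity sources that obey the SEC, which the Romans mass does not. The theorem excludes lasting exponential quintessence with $\lambda<\sqrt2$, but it does not exclude $a\propto t$. On the side of examples, the fastest flat scaling solution found by Marconnet and Tsimpis [11] has $a\propto t^{9/11}$.

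We close the gap between the exponents $1$ and $9/11$ for ten-dimensional $\mathcal N=1$ supergravity, and narrow it for type II. We prove that every solution in the class of Sec. II A obeys
$$1+\int_{t_0}^t\frac{dt'}{a(t')}\ \ge\ c\,(t-t_0)^{2/(\nu+2)} \tag{2}$$
for as long as it exists. The constant $c>0$ depends only on the data at $t_0$. The number $\nu$ is listed in Table I, and its value $\nu=9$ for the $\mathcal N=1$ theories is optimal.

We follow Ref. [10] in covering the time and internal directions by the worldlines of a probe with a field-dependent mass. This is a form of weighted Lorentzian volume comparison [12]. The use of the dilaton equation to handle the Romans mass goes back to Ref. [2]. The new ingredient is a probe mass that is not a fixed power of the fields. Its exponent increases slowly with the warp factor, at a threshold set by the final time. Convexity keeps the internal gradients under control, and a monotone quantity then gives the sharp rate.

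Section II derives Eq. (2). Section III applies it to quintessence and shows that it is sharp. Section IV discusses its scope.

## II. de Sitter bound with arbitrary internal dynamics

### A. Setup

We take the ten-dimensional Einstein-frame metric $G_{MN}$ to be
$$ds^2=\Omega^2(t,y)\left[-dt^2+a^2(t)\,d\vec x^{\,2}\right]+g_{mn}(t,y)\,dy^mdy^n,\qquad \int_\Sigma d^6y\,\Omega^2\sqrt g=1. \tag{3}$$
The internal space $\Sigma$ is compact and has no boundary. The second equation defines the four-dimensional Einstein frame, and it is imposed only in this integrated form.

All fields are smooth on an open time interval $I$ containing $t_0$. They are invariant under translations and rotations of $\vec x$, and they solve the two-derivative supergravity equations. Yang–Mills field strengths have no legs along $\vec x$, and the type IIB axio-dilaton has no monodromy. We write $N=I\times\Sigma$ and define
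$$e^\phi=\Omega a,\qquad \eta=\int_{t_0}^t\frac{dt'}{a}.$$

First suppose that only $\tau$ moves, as in Ref. [4]. Then $\Omega\propto e^{-\beta\tau}$ and $g_{mn}\propto e^{2\beta\tau/3}$, with $\beta=\sqrt{3/8}$. The averaged SEC, Eq. (2.19) of the first paper in Ref. [8], reads
$$0\le-3\ddot a/a-\dot\tau^2+\beta(\ddot\tau+3H\dot\tau)=-V-\beta\,\partial_\tau V .$$
Here we used $3\ddot a/a=V-\dot\tau^2$ and $\ddot\tau+3H\dot\tau=-\partial_\tau V$. The kinetic terms cancel, so Eq. (1) holds with $\alpha=0$. Any real weakening of the bound must come from the other fields. From now on we make no truncation.

### B. An energy inequality

The Einstein and dilaton equations have the form
$$R_{MN}=\tfrac12\partial_M\Phi\,\partial_N\Phi+\tfrac12\sum_Fe^{\xi\Phi}\Big(|F|^2_{MN}-\tfrac{p-1}{8}|F|^2G_{MN}\Big),\qquad \Box\Phi=\tfrac12\sum_F\xi\, e^{\xi\Phi}|F|^2. \tag{4}$$
Each $F$ is a $p$-form with dilaton coupling $\xi$. The contractions $|F|^2$ and $|F|^2_{MN}$ carry the factors $1/p!$ and $1/(p-1)!$.

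By symmetry, each $F$ is the sum of a form on $N$ and a term containing $d^3x=dx^1\wedge dx^2\wedge dx^3$. There are no cross terms in Eq. (4). By Hodge duality the second term contributes like a form on $N$ with $(p,\xi)$ replaced by $(10-p,-\xi)$. The self-dual five-form contributes like its part $F_{5,N}$ on $N$, with $(p,\xi)=(5,0)$.

A three-form can contain a term $h\,d^3x$, and its Bianchi identity makes $h$ constant. We arrange that only a three-form with $\xi=-1$ has such a term:

- In the heterotic, NS–NS and IIA theories it is $H_3$. In massive IIA, $dF_2=F_0H_3$ forces $h=0$.
- In type I we reverse the sign of the dilaton, which gives the heterotic equations.
- In IIB the closed doublet $(H_3,F_3+C_0H_3)$ has constant $d^3x$ components. An $SL(2,\mathbb R)$ rotation, which leaves the metric unchanged, removes the component of $H_3$. We then let $\Phi$ be minus the IIB dilaton, so that $F_3$ has $\xi=-1$.

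Let $u$ be any unit timelike vector tangent to $N$, and let $R_{xx}$ be the Ricci component along a unit external direction. For real parameters $b$ and $q$ define
$$\mathcal E=R_{uu}-(b+q-1)R_{xx}+\tfrac14(b-3q)\,\Box\Phi .$$
For $b=3q$ this is the combination used in Ref. [10].

For a form on $N$, put $E^2=|F|^2_{uu}$ and $B^2=|F|^2+E^2$. Both are non-negative. By Eq. (4), the form contributes to $\mathcal E$ the amount
$$\tfrac12e^{\xi\Phi}\left[(1-k)E^2+kB^2\right],\qquad k=\tfrac18(p-1)(b+q)+\tfrac14\xi(b-3q).$$
This is non-negative if $0\le k\le1$. It is also non-negative if $k\ge0$ and $|F|^2\ge0$. The forms that occur are the following.

| Form | $(p,\xi)$ | $k$ |
|---|---|---|
| Heterotic or IIA $H_3$; IIB $F_3$ | $(3,-1)$ | $q$ |
| Yang–Mills | $(2,-\frac12)$ | $q/2$ |
| IIB $H_3$ | $(3,1)$ | $(b-q)/2$ |
| IIB $F_1$ | $(1,-2)$ | $(3q-b)/2$ |
| IIB $F_{5,N}$ | $(5,0)$ | $(b+q)/2$ |
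| IIA $F_p$, $p=0,2,4,6$ | $(p,\frac{5-p}2)$ | $[b+(p-4)q]/2$ |
| Dual of $h\,d^3x$ | $(7,1)$ | $b$ |

The last form is purely electric, with $e^{\Phi}E^2=h^2e^{-\Phi-6\phi}$.

We distinguish four classes of solutions:

- **(a)** Heterotic, type I and NS–NS solutions, and IIB solutions with $|F_{5,N}|^2\ge0$. The latter include $F_5=0$ and the usual warped form $F_5=(1+*)\,d\psi\wedge dt\wedge d^3x$.
- **(b)** All IIB solutions.
- **(c)** All massive IIA solutions.
- **(d)** All massless IIA solutions.

**Table I.** Parameters for each class. We call the upper end of the range of $b$ by the name $b_1$. The constants $\kappa$, $\nu_0$ and $\ell_0$ are used in Sec. II D.

| Class | $q$ | Range of $b$ | $\kappa$ | $\nu_0$ | $\ell_0$ | $\nu=\nu_0+\ell_0$ |
|---|---|---|---|---|---|---|
| (a) | $3/4$ | $[1,9/4]$ | $3/2$ | $19/3$ | $8/3$ | $9$ |
| (b) | $1/2$ | $[1,3/2]$ | $2$ | $11$ | $2$ | $13$ |
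| (c) | $1/3$ | $4/3$ | $4/3$ | $19$ | $0$ | $19$ |
| (d) | $2/5$ | $[1,6/5]$ | $3/2$ | $23$ | $2$ | $25$ |

For these values of $q$ and $b$, every form present in the class contributes non-negatively, except for the flux $h$. Hence
$$\mathcal E\ge\tfrac12(u\cdot\partial\Phi)^2-\tfrac12(b-1)\,h^2e^{-\Phi-6\phi}. \tag{5}$$
This is the only consequence of the field equations that we use.

Equation (5) survives the addition of an isotropic gas of massless particles, or of particles with mass $m\propto e^{\Phi/4}$. Particles with momentum $P$ and weight $\varrho\ge0$ add $\varrho(P_MP_N+m^2G_{MN}/8)$ to $R_{MN}$ and $\varrho m^2/2$ to $\Box\Phi$. Their contribution to $\mathcal E$ is
$$\varrho\left[(P\cdot u)^2-\tfrac13(b+q-1)|\vec P|^2-\tfrac12qm^2\right],$$
where $\vec P$ is the external momentum. This is non-negative because $(P\cdot u)^2\ge m^2+|\vec P|^2$.

### C. The Raychaudhuri equation for a probe

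Write Eq. (3) as $ds^2=e^{2\phi}(\bar g+d\vec x^{\,2})$, where
$$\bar g=-d\eta^2+e^{-2\phi}g_{mn}dy^mdy^n$$
is a metric on $N$. We equip $N$ with the measure
$$d\mu=e^{8\phi}d{\rm vol}_{\bar g}=a^2\Omega^2\sqrt g\,d\eta\,d^6y,$$
and we write ${\rm div}$ for the divergence with respect to $\mu$. By Eq. (3), the slab $0\le\eta\le\eta_1$ has measure $\int_0^{\eta_1}a^2d\eta$. Our aim is to bound this measure.

Let $\chi$ be a smooth function on $N$, which plays the role of the logarithm of the probe mass. Consider the future-directed geodesics of $e^{2\chi}\bar g$ that leave the slice $\eta=0$ orthogonally. We follow each one until it reaches its first focal point or the slice $\eta=\eta_1$.

These segments cover the slab. Indeed, the initial slice is a Cauchy surface because $\Sigma$ is compact. Every point in the future of a spacelike Cauchy surface is reached by a maximizing normal geodesic with no focal point before its end [13].

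Label each segment by its starting point $y_0$, and parametrize it by its $\bar g$ proper time $s$. Since $ds\le d\eta$, we have $s\le\eta_1$. Write the pull-back of $\mu$ as $\rho\,ds\,d^6y_0$, so that $\rho(0)=a^2\Omega^2\sqrt g$ at $t_0$. Overlapping segments only overcount, so the area formula gives
$$\int_0^{\eta_1}a^2d\eta\le\int_\Sigma d^6y_0\int\rho\,ds. \tag{6}$$

Let $v=\partial_s$, let a prime denote $d/ds$, and put $\theta={\rm div}\,v=\rho'/\rho$. The congruence has no vorticity. Its $\bar g$ acceleration is
$$\mathsf a=-\bar\nabla\chi-\chi'v,$$
and its expansion tensor $K$ has trace $\theta-8\phi'$. The Raychaudhuri equation is
$$({\rm tr}K)'=-|K|^2-\bar R_{vv}+\bar\nabla\cdot\mathsf a .$$
Adding $8\phi''=8v^Av^B\bar\nabla_A\bar\nabla_B\phi+8\,\mathsf a\cdot\bar\nabla\phi$ gives
$$\theta'=-|K|^2-\bar R_{vv}+8v^Av^B\bar\nabla_A\bar\nabla_B\phi+{\rm div}\,\mathsf a .$$

With $u=e^{-\phi}v$, the conformal transformation of the Ricci tensor yields
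$$R_{xx}=-\Box\phi,\qquad e^{2\phi}(R_{uu}+R_{xx})=\bar R_{vv}-8v^Av^B\bar\nabla_A\bar\nabla_B\phi+8\phi'^2 .$$
We also have ${\rm div}\,\mathsf a=-e^{2\phi}\Box\chi-\chi''-\theta\chi'$. Therefore
$$(\theta+\chi')'=-|K|^2+8\phi'^2-\theta\chi'-e^{2\phi}\left(R_{uu}+R_{xx}+\Box\chi\right). \tag{7}$$

We now choose the probe. Let $w=\phi+\Phi/4$, and let $b(w)$ be a smooth non-decreasing function with values in the range of Table I. Set
$$\chi=\int^wb(\tilde w)\,d\tilde w+q\,(w-\Phi).$$
Writing $b_w=db/dw$, we find
$$R_{uu}+R_{xx}+\Box\chi=\mathcal E+b_w(\nabla w)^2 .$$
Since $b_w\ge0$, the gradient of $w$ transverse to $v$ has a favourable sign:
$$e^{2\phi}b_w(\nabla w)^2\ge-b_ww'^2 .$$
We combine this with Eq. (5), the inequality $|K|^2\ge(\theta-8\phi')^2/6$, and the identity
$$\tfrac16(\theta-8\phi')^2-8\phi'^2+\tfrac12\Phi'^2=\tfrac16(\theta-2w'+2\Phi')^2+2w'^2-2\theta w' .$$

Introduce the variables
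$$r=1+s,\quad X=r\theta,\quad Y=rw',\quad Z=\tfrac r6(\theta-2w'+2\Phi'),\quad U=r(\theta+\chi').$$
Equation (7) then becomes an ordinary differential inequality along each segment,
$$r\frac{dU}{dr}\le U-Q+b_wY^2+J, \tag{8}$$
where
$$\begin{aligned}U&=(1+\tfrac q2)X+bY-3qZ,\\ Q&=\tfrac q2X^2+(b-2)XY-3qXZ+2Y^2+6Z^2,\\ J&=\tfrac12(b-1)\,h^2r^2e^{-4w}.\end{aligned}$$

A constant $b$ does not lead to the sharp result. If $h\neq0$, the source $J$ is uncontrolled unless $b\le1$. But for $b\le1$ and any $q$, one has $U-Q\ge6$ at $X=24$, $Y=6$, $Z=23q/4$. This would permit growth as fast as $\rho\sim r^{24}$. We will use $b=1$ only where $w$ is small enough for the flux to matter.

### D. Two algebraic estimates

We need two estimates, with a constant $\delta>0$ that is uniform over the range of $b$.

**First estimate.** We claim that
$$Q\ge\delta(U^2+Y^2),\qquad Q+XU\ge\delta(U^2+Y^2). \tag{9}$$
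Minimizing these two quadratic forms over $Y$ and $Z$ leaves $X^2$ times, respectively,
$$\tfrac q2-\tfrac38q^2-\tfrac18(b-2)^2,\qquad 1+q-\tfrac32q^2-\tfrac12(b-1)^2 .$$
For classes (a) to (d), the smallest values of the first coefficient are $\frac5{128},\frac1{32},\frac5{72},\frac3{200}$. Those of the second are $\frac18,1,\frac{10}9,\frac{57}{50}$. Both forms are therefore uniformly positive definite, which proves Eq. (9).

**Second estimate.** Let $\ell(b)$ be the affine function with $\ell(1)=\ell_0$ and $\ell(b_1)=0$. In class (c), $\ell=0$. Define
$$f=U-Q+\kappa\left(X-\nu_0-2\ell Y\right).$$
We claim that $f\le0$ in class (c), and that in the other classes
$$f\le-\delta\,(Y-\tfrac12)^2. \tag{10}$$
Completing the squares gives $f=f_*(X)-2(Y-Y_*)^2-6(Z-Z_*)^2$, where
$$Y_*=\tfrac14\left[2X-b(X-1)-2\kappa\ell\right],\qquad Z_*=\tfrac q4(X-1),$$
$$f_*=X-\tfrac q2X(X-1)+\kappa(X-\nu_0)+2Y_*^2+6Z_*^2 .$$
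Substituting the entries of Table I, we obtain the following.

| Class | $f_*$ at $b=1$ | $f_*$ at $b=b_1$ |
|---|---|---|
| (a) | $-\frac5{128}(X-9)^2$ | $-\frac5{32}(X-\frac{37}5)^2-\frac1{10}$ |
| (b) | $-\frac1{32}(X-21)^2-2$ | $-\frac18(X-13)^2-\frac12$ |
| (c) | not needed | $-\frac5{72}(X-19)^2$ |
| (d) | $-\frac3{200}(X-\frac{133}3)^2-\frac{11}6$ | $-\frac3{50}(X-\frac{47}2)^2-\frac98$ |

This settles class (c). In class (a) at $b=1$, the function $f$ is a negative definite quadratic form in $(X-9,\,Y-\frac12,\,Z-\frac32)$. At all the other endpoints it has a negative definite Hessian and a strictly negative maximum. Equation (10) thus holds at both endpoints for small enough $\delta$. Since $f$ is affine in $b$, it holds on the whole range.

### E. The dynamical bound

Fix $\eta_1$ and put $T=1+\eta_1$, so that $1\le r\le T$. Below, $C$ denotes constants that depend on the initial data but not on $T$ or $y_0$.

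In class (c) we take $b=b_1$ everywhere. In the other classes we choose a smooth profile with $0\le b_w\le\delta$ such that
$$b=1\ \text{ for }\ w\le\tfrac12\ln T,\qquad b=b_1\ \text{ for }\ w\ge\tfrac12\ln T+L .$$
The width $L=2(b_1-1)/\delta$ is independent of $T$.

The source $J$ vanishes unless $e^{-4w}\le T^{-2}$. With $J_0=\frac12(b_1-1)h^2$, it follows that
$$J\le J_0\,r^2/T^2\le J_0,\qquad \int J\,\frac{dr}r\le\frac{J_0}2. \tag{11}$$
The initial values of $w$ and $U$ are bounded independently of $T$ and $y_0$, because $\Sigma$ is compact and $b$ is bounded.

Define $\Lambda(w)$ by $d\Lambda/dw=2\kappa\,\ell(b(w))+b_w$, and consider
$$W=U+\kappa\ln\left(\rho/r^{\nu_0}\right)-\Lambda(w).$$
Equations (8) and (10), together with $Y^2-Y\le(Y-\frac12)^2$, give
$$r\frac{dW}{dr}\le f+b_w(Y^2-Y)+J\le J .$$
By Eq. (11), $W$ can increase by at most $J_0/2$.

The function $\Lambda$ is non-decreasing, and it is constant for $w\ge\frac12\ln T+L$. Its total increase from the initial value of $w$ is therefore at most $\kappa\ell_0\ln T+C$. Consequently,
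$$\rho\le C\rho(0)\,T^{\nu_0+\ell_0}e^{-U/\kappa}=C\rho(0)\,T^{\nu}e^{-U/\kappa}. \tag{12}$$

It remains to treat the part of a segment where $U$ becomes very negative. Choose a constant $M$ larger than $J_0$, $\sqrt{2J_0/\delta}$ and the bound on $|U(0)|$. Until $U$ first reaches $-M$, Eq. (12) gives $\rho\le C\rho(0)T^\nu$. This part of the segment contributes at most $C\rho(0)T^{\nu+1}$ to $\int\rho\,ds$.

Suppose that $U=-M$ at $r=r_1$. Whenever $U\le-M$, Eqs. (8), (9) and (11) give $r\,dU/dr\le U+J_0<0$. Hence $U\le-M$ on the rest of the segment. There the positive quantity $\Gamma=r\rho/|U|$ obeys
$$r\frac{d\ln\Gamma}{dr}=1+X+\frac{r}{|U|}\frac{dU}{dr}\le-\frac{Q+XU-b_wY^2-J_0}{|U|}\le-\frac\delta2|U| .$$
This says that $d\Gamma/dr\le-\delta\rho/2$. The rest of the segment therefore contributes at most
$$\frac2\delta\,\Gamma(r_1)=\frac{2r_1\rho(r_1)}{\delta M}\le C\rho(0)\,T^{\nu+1}.$$

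We insert these estimates in Eq. (6) and use $\int_\Sigma\rho(0)\,d^6y_0=a(t_0)^2$. Since $\eta_1$ was arbitrary, we arrive at
$$\int_0^\eta a^2\,d\eta'\le C\,(1+\eta)^{\nu+1}. \tag{13}$$
Finally, the Cauchy–Schwarz inequality gives
$$t-t_0=\int_0^\eta a\,d\eta'\le\Big(\eta\int_0^\eta a^2d\eta'\Big)^{1/2}\le C\,(1+\eta)^{(\nu+2)/2}.$$
This is the dynamical bound (2).

## III. Application to quintessence

Consider a solution that exists for all $t\ge t_0$. If $a/t^{\nu/(\nu+2)}$ tended to infinity, we would have $\eta=o(t^{2/(\nu+2)})$, contrary to Eq. (2). Hence
$$\liminf_{t\to\infty}\frac{a(t)}{t^{\nu/(\nu+2)}}<\infty. \tag{14}$$
Even a logarithmic enhancement of this power law is excluded.

Suppose that $H>0$ at late times, and let $\varepsilon=-\dot H/H^2$. If $\varepsilon\le\varepsilon_1$ at all late times, with $\varepsilon_1>0$, two integrations give $a\ge{\rm const}\cdot t^{1/\varepsilon_1}$. Equation (14) therefore implies
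$$\limsup_{t\to\infty}\varepsilon\ge1+\frac2\nu. \tag{15}$$

For the potential $V=V_0e^{-\lambda\tau}$ with $\lambda^2<3$, the late-time attractor is $a\propto t^{2/\lambda^2}$, with or without dust and radiation [14]. A compactification of the form (3) can reproduce this expansion only if
$$\lambda\ge\sqrt{2+4/\nu}. \tag{16}$$
This holds whichever combination of ten-dimensional fields plays the role of the quintessence field. The values are listed in Table II.

**Table II.** Late-time bounds in each class.

| Class | Upper bound on the exponent of $a$ | Lower bound on $\limsup\varepsilon$ | Lower bound on $\lambda$ |
|---|---|---|---|
| (a) | $9/11$ | $11/9$ | $\sqrt{22/9}\simeq1.563$ |
| (b) | $13/15$ | $15/13$ | $\sqrt{30/13}\simeq1.519$ |
| (c) | $19/21$ | $21/19$ | $\sqrt{42/19}\simeq1.487$ |
| (d) | $25/27$ | $27/25$ | $\sqrt{54/25}\simeq1.470$ |

The first row cannot be improved. The exponent $9/11$ occurs among the scaling solutions of Ref. [11]. We write out a solution with this exponent so that the claim can be checked directly. Let $\Sigma$ be a compact hyperbolic six-manifold of curvature $-1$, and take
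$$ds^2=-d\sigma^2+\sigma^{6/11}d\vec x^{\,2}+\tfrac{605}{768}\,\sigma^2ds^2_\Sigma,\qquad e^\Phi=\sigma^{4/11},\qquad H_3=h\,d^3x,\qquad h^2=\tfrac{512}{121}. \tag{17}$$
The three-form is closed and solves its field equation, and $e^{-\Phi}|H_3|^2=h^2/\sigma^2$. In an orthonormal frame, and after multiplication by $\sigma^2$, the equations (4) become

- time component: $\ \frac{72}{121}=\frac{8}{121}+\frac18h^2$;
- external components: $\ \frac{192}{121}=\frac38h^2$;
- internal components: $\ \frac{64}{11}-\frac{768}{121}=-\frac18h^2$;
- dilaton: $\ -\frac{256}{121}=-\frac12h^2$.

All four hold.

For this solution $a^2\propto\sigma^{6/11}\sigma^6$ and $\eta\sim\sigma^{8/11}$. Thus $a^2\sim\eta^9$ and $a\sim t^{9/11}$, which saturates the exponents in Eqs. (2) and (13)–(16) with $\nu=9$. The solution uses only the metric, the dilaton and one three-form, so it exists in every theory of class (a).

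Its expansion is that of exponential quintessence with $\lambda=\sqrt{22}/3$, which is below $\lambda_{\rm SEC}\simeq1.633$. The reduction is caused by the flux $h$, which is dual to the velocity of the four-dimensional universal axion.

## IV. Summary and discussions

We have derived a dynamical de Sitter bound from the full ten-dimensional equations, with no restriction on the warping, moduli or Kaluza–Klein modes. The velocity of the volume modulus alone does not weaken the static bound. The other fields do weaken it, in line with the expectation of Ref. [4] that kinetic energy matters. In class (a) they lower the effective slope from $\sqrt{8/3}$ to exactly $\sqrt{22}/3$.

In none of the four classes can the slope reach $\sqrt2$. In particular, slopes near $0.6$ cannot describe the late-time limit of these compactifications. For flat slices in ten dimensions, the absence of an event horizon [10] is strengthened to a power-law lower bound on conformal time, and it is extended to massive IIA.

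The result has three limitations.

1. We do not claim that the exponents for classes (b), (c) and (d) are optimal. The solution (17) shows that the best $\nu$ lies between $9$ and $13$ for unrestricted IIB, and between $9$ and $25$ for massless IIA. The obstacles are the Ramond–Ramond forms, which restrict the allowed values of $b$ and $q$. Unlike $h$, they are not determined by a constant and the scalars along the probe worldline. The four-form of eleven-dimensional supergravity, which we have not treated, presents the same difficulty.

2. The constant in Eq. (2) depends on the initial data. A finite period of acceleration, such as that of Ref. [5], is not excluded.

3. We assumed flat spatial slices and smooth two-derivative supergravity. Open universes can approach $a\propto t$ [11, 15]. Orientifold planes, Casimir energies and higher-derivative terms need not respect Eq. (5).

A string model whose expansion stays faster than Table II allows must therefore give up one of the assumptions of Sec. II A. Letting more of the classical fields move is not enough.
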